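# Traveling waves on an infinite strip for the suspension bridge equation without computer assistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Aalst and Cadiot used interval arithmetic to prove that the suspension bridge equation has an orbitally stable traveling wave of speed $1.2$ on the strip of half-width $\pi/0.24$. We give short proofs by hand of related statements, but **we do not recover their theorem at full strength**. At speed $1.2$, we obtain a two-dimensional wave with at most one negative eigenvalue for almost every half-width above $\pi/0.24$. At half-width $\pi/0.24$, we obtain an orbitally stable set of two-dimensional waves with speeds in $[1.03,1.24]$. The proofs rest on two integral identities, which also give a one-dimensional wave for every speed in $(0,\sqrt2)$.

## 1. Introduction

This paper concerns the equation
$$\partial_t^2v=-\Delta^2v-e^v+1 \tag{1}$$
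on $\Omega=\mathbb R\times(-d_2,d_2)$. A wave $v=u(x_1-ct,x_2)$ of speed $c\in(0,\sqrt2)$ has a profile that decays as $|x_1|\to\infty$ and solves
$$\mathbb F(u):=\Delta^2u+c^2\partial_{x_1}^2u+e^u-1=0,\qquad \partial_{x_2}u=\partial_{x_2}^3u=0\ \text{ at }x_2=\pm d_2. \tag{2}$$
As in [1], all profiles and perturbations are even in $x_2$.

The main result of van der Aalst and Cadiot [1, Theorem 6.1] treats $c=1.2$ and $d_2=\pi/0.24$. It gives a smooth solution $\tilde u$, even in both variables, within $9.5\cdot10^{-8}$ of a stored numerical approximation. It also states that $D\mathbb F(\tilde u)$ has exactly one negative eigenvalue, that a slope $\theta$ is positive, and that $\tilde u$ is orbitally stable. The proof needs aliasing estimates, an approximate inverse on the strip, Gershgorin enclosures and large interval computations.

We use no result or computation from [1], and prove the following.

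- Waves with at most one negative eigenvalue exist for every speed and almost every width, and also for every width and almost every speed. They depend on $x_2$ if $c\in[1.02,1.24]$ and $d_2\ge\pi/0.24$ (Theorem 6.1).
- The strip of [1] carries an orbitally stable set of two-dimensional waves with speeds in $[1.03,1.24]$ (Theorem 6.2).
- A wave independent of $x_2$ exists for every speed and every width (Theorem 6.3).

This falls short of [1, Theorem 6.1] in several ways. At the exact pair $(1.2,\pi/0.24)$, our only wave is independent of $x_2$, so it is not the wave of [1]. We prove neither closeness to the numerical approximation nor evenness in $x_1$. For the two-dimensional waves, we do not show that a negative eigenvalue is present or that $\theta$ is strictly positive. Finally, our stability statement concerns a set that is compact up to translation, which may contain more than one orbit.

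In one dimension, the existence question goes back to Chen and McKenna [7]. Smets and van den Berg [16] found waves for almost every speed, using the monotonicity trick of Struwe [17] and Jeanjean [11]. Santra and Wei [14] reached every $c^2$ below approximately $0.55$ through a priori estimates based on the Morse index. Van den Berg, Breden, Lessard and Murray [3] obtained even waves for $c^2\in[0.5,1.9]$ with computer assistance. We know of no earlier result covering every speed. Stable sets of one-dimensional waves were constructed by Benci and Fortunato [2], whose work is the closest to our stability argument.

Our variational tools are known ones. The contribution is the pair of identities in Section 4, which we have not found elsewhere.

Section 2 fixes notation, and Section 3 constructs solutions by a mountain pass. Section 4 proves the bounds, Section 5 treats stability, and Section 6 collects the results. An elementary inequality is left to the appendix.

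## 2. Set-up

Put $x=x_1$, $y=\pi x_2/d_2$, and
$$a=c^2,\qquad b=(\pi/d_2)^2,\qquad \nabla=(\partial_1,\partial_2)=(\partial_x,\sqrt b\,\partial_y),\qquad\Delta=\partial_1^2+\partial_2^2 .$$
Integrals are taken over $\mathbb R\times(-\pi,\pi)$, and $\|\cdot\|$ is the $L^2$ norm. Let $H$ be the space of $H^2$ functions that are even and $2\pi$-periodic in $y$, with $\|u\|_H^2=\|\Delta u\|^2+\|u\|^2$. Let $H_0$ be the subspace of functions independent of $y$. The letter $Y$ denotes either space. Translations are always in $x$.

Write $g(s)=e^s-1$ and $G(s)=e^s-1-s$, and define
$$V(u)=\tfrac12\|\Delta u\|^2+\int G(u),\qquad S(u)=V(u)-\tfrac a2\|u_x\|^2,$$
$$N(u)=\int u\,g(u),\qquad R(u)=\|\nabla\partial_2u\|^2=b\|u_{xy}\|^2+b^2\|u_{yy}\|^2 .$$
Since $H\subset L^\infty$, the functional $S$ is smooth, and its derivatives are bounded on bounded sets.

A critical point of $S$ on $Y$ satisfies $(\Delta^2+a\partial_x^2+1)u=-G(u)$. By bootstrapping, it lies in every $H^k$. It is therefore smooth and decays together with all its derivatives. Evenness and periodicity give the boundary conditions in (2). We call such a critical point a *solution*.

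The second variation of $S$ is
$$Q_u(\varphi)=\|\Delta\varphi\|^2-a\|\varphi_x\|^2+\int e^u\varphi^2 .$$
Let $n_Y(u)$ be the largest dimension of a subspace of $Y$ on which $Q_u$ is negative definite. The essential spectrum of $D\mathbb F(u)$ lies in $[1-a^2/4,\infty)$, so $n(u):=n_H(u)$ is the number of its negative eigenvalues.

**Lemma 2.1.** *The following hold, with constants uniform for $(a,b)$ in compact subsets of $(0,2)\times(0,\infty)$.*

1. *If $V(u)\le M$, then $\|u\|_H^2\le C_MV(u)$.*
2. *There is $\delta_0>0$ such that $S(u)\ge\delta_0\|u\|_H^2$ and $S'(u)u\ge\delta_0\|u\|_H^2$ whenever $\|u\|_\infty\le\delta_0$. In particular, nonzero solutions satisfy $\|u\|_\infty>\delta_0$.*
3. *If $(u_k)$ is bounded in $H$ and $\|u_k\|_\infty\not\to0$, then translates of a subsequence have a nonzero weak limit.*
4. *If $u_k\rightharpoonup u$ and $r_k=u_k-u$, then*
$$V(u_k)=V(u)+V(r_k)+o(1).$$
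*The same holds for $S$, and for $S'$ in the dual norm. Moreover, $S'(u_k)\varphi\to S'(u)\varphi$ and $Q_{u_k}(\varphi)\to Q_u(\varphi)$ for each $\varphi\in H$.*

*Proof.* (1) On each cell $K=(j,j+1)\times(-\pi,\pi)$ we have
$$\|u\|_{L^\infty(K)}\le C\big(\|D^2u\|_{L^2(K)}+\|u\|_{L^1(K)}\big).$$
Since $\|D^2u\|\le C\|\Delta u\|$ and $|s|\le1+G(s)$, this bounds $\|u\|_\infty$ in terms of $M$. Hence $u^2\le C_MG(u)$.

(2) Use $a\|u_x\|^2\le a\|u\|\|\Delta u\|\le\frac a2\|u\|_H^2$, together with $2G(s)\sim sg(s)\sim s^2$ as $s\to0$.

(3) Translate a maximum of $|u_k|$ to $x=0$. Weak convergence in $H$ implies locally uniform convergence.

(4) Quadratic terms split by weak convergence. For the other terms,
$$G(u_k)-G(u)-G(r_k)=g(u_k)-g(u)-g(r_k)=g(u)g(r_k).$$
This tends to zero in $L^1\cap L^2$, because $g(u)\in L^2$, while $g(r_k)$ is bounded in $L^2\cap L^\infty$ and tends to zero locally uniformly. The last two limits follow from the same bounds and local convergence. ∎

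## 3. Variational proof of existence

The first lemma is a local form of a theorem of Fang and Ghoussoub [8]. It has been combined with the monotonicity trick in [13] and [4]. We include a short proof in the spirit of Hofer [10].

**Lemma 3.1.** *Let $\Gamma$ be the set of paths in $Y$ from $0$ to a point $u_*$, and suppose that*
$$\ell:=\inf_{\gamma\in\Gamma}\max_\gamma S>\max\{S(0),S(u_*)\}.$$
*Let $\gamma_k\in\Gamma$ satisfy $\max_{\gamma_k}S\to\ell$, and assume that the sets $T_k=\{u\in\gamma_k:S(u)\ge\ell\}$ are uniformly bounded. Then, along a subsequence, there are $u_k\in T_k$ and $\delta_k\downarrow0$ such that $\|S'(u_k)\|\le\delta_k$ and there is no plane in $Y$ on which $Q_{u_k}\le-\delta_k\|\cdot\|_H^2$.*

*Proof.* Suppose not. Then there is $\delta>0$ such that, for large $k$, every $u\in T_k$ has either $\|S'(u)\|>\delta$ or a plane $\Pi$ on which $Q_u\le-\delta\|\cdot\|_H^2$.

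We claim that there are $\rho',\eta>0$ with the following property. Each such $u$ has a connected set $C_u\subset B_1(u)$ on which $S\le S(u)-\eta$, and for each $v\in B_{\rho'}(u)$ there is $h$ with
$$u+h\in C_u,\qquad S(v+\tau h)\le S(v)-\eta\tau^2\quad(0\le\tau\le1). \tag{3}$$
To see this, fix $\rho<1$, independent of $u$, such that $\|S''(v)-S''(u)\|\le\delta/2$ for $v\in B_{2\rho}(u)$.

- If $\|S'(u)\|<\delta\rho/8$, the plane $\Pi$ exists. Let $C_u$ be the circle of radius $\rho$ about $u$ in $u+\Pi$. Taylor's formula gives $S\le S(u)-\delta\rho^2/8$ on $C_u$. It also gives (3) if we choose $h\in\Pi$ of length $\rho$ with $S'(v)h=0$.
- Otherwise, let $h$ have a fixed small length and the direction of steepest descent at $u$, and take $C_u=\{u+h\}$.

Let $O=\{S<\ell\}$. Fix $r<\min\{\rho',1\}$ so that $S$ varies by less than $\eta/2$ over distance $r$ in the bounded region considered. Take $k$ so large that $\max_{\gamma_k}S<\ell+\eta r^2/16$.

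For $u\in T_k$, the $r$-neighborhood of $C_u$ is then a connected subset of $O$. By (3), every point of $O\cap B_r(u)$ is joined to it inside $O$. Thus $O\cap B_r(u)$ lies in a single component $O_u$ of $O$. Taking $v=u$ and $\tau=r/4$ in (3) shows that $O_u$ meets $B_{r/2}(u)$.

For $u\in\gamma_k\setminus T_k$, let $O_u$ be the component containing $u$. The two properties just proved make $u\mapsto O_u$ locally constant along $\gamma_k$. Hence $0$ and $u_*$ lie in the same component of the open set $O$, which contradicts the definition of $\ell$. ∎

Fix a compact set $\mathcal K\subset(0,2)\times(0,\infty)$. By dilation, choose $0\le\phi\in C_c^\infty(\mathbb R)$ with $\|\phi''\|^2<a\|\phi'\|^2$ throughout $\mathcal K$. Since $G(s)\le|s|$ for $s\le0$, a large negative multiple $u_*\in H_0$ of $\phi$ has $S(u_*)<0$ throughout $\mathcal K$. Lemma 2.1(2) and the straight path give
$$0<\ell\le V(u_*).$$

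Now consider a segment $(a,b)=(a_0-\alpha t,\ b_0+\beta t)$ in $\mathcal K$, with $\alpha>0$ and $\beta\ge0$. Write $S_t$ and $\ell(t)$ for the functional and its level. For $\varepsilon>0$,
$$S_{t+\varepsilon}(u)-S_t(u)\ge\varepsilon\Big(\frac\alpha2\|u_x\|^2+\frac\beta bR(u)\Big), \tag{4}$$
where $b$ and $R$ are evaluated at $t$. So $\ell$ is nondecreasing, and hence differentiable almost everywhere.

**Lemma 3.2.** *If $\ell'(t)$ exists at an interior point $t$, then there is a nonzero solution $u\in Y$ for these parameters, with*
$$S(u)\le V(u_*),\qquad \beta R(u)\le b\,\ell'(t),\qquad n_Y(u)\le1 .$$

*Proof.* Let $\varepsilon_k\downarrow0$, and choose paths with $\max_{\gamma_k}S_{t+\varepsilon_k}\le\ell(t+\varepsilon_k)+\varepsilon_k^2$. Then $\max_{\gamma_k}S_t\to\ell(t)$. By (4),
$$\frac\alpha2\|u_x\|^2+\frac\beta bR(u)\le\ell'(t)+o(1)\qquad\text{on }T_k. \tag{5}$$
Thus $V$ is bounded on the sets $T_k$, and these sets are uniformly bounded by Lemma 2.1(1). Let $(u_k)$ be given by Lemma 3.1.

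We apply the concentration-compactness iteration [12]. A bounded sequence with $S'\to0$ that tends to zero in $L^\infty$ also tends to zero in $H$, by Lemma 2.1(2). This is impossible for $(u_k)$, since $\ell(t)>0$. So, along a subsequence, translates $u_k(\cdot+x_k^1)$ converge weakly to a nonzero solution $u^1$.

Subtract $u^1(\cdot-x_k^1)$ from $u_k$. By Lemma 2.1(4), the remainder still has $S'\to0$. Its level drops by $S(u^1)$, and its squared norm drops by $\|u^1\|_H^2+o(1)$. Nonzero solutions have norms bounded away from zero, so after finitely many repetitions the remainder tends to zero. Therefore
$$\ell(t)=\sum_jS(u^j).$$

At each step, the remainder tends weakly to zero in all the frames already used. Hence $|x_k^i-x_k^j|\to\infty$ for $i\ne j$, and each $u^j$ is a weak limit of translates of $u_k$ itself.

Since $\ell(t)>0$, some $u=u^j$ has $S(u)\le\ell(t)$. The bound on $R$ follows from (5) by weak lower semicontinuity. Finally, suppose that $Q_u$ were negative definite on a plane. By Lemma 2.1(4), $Q_{u_k}$ would be uniformly negative definite on translates of that plane, contrary to Lemma 3.1. ∎

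## 4. Computation of the bounds

In this section $u$ is a solution, and we write $S,N,R,g$ for $S(u),N(u),R(u),g(u)$. Multiplying (2) by $u$ and by $xu_x$ gives
$$\|\Delta u\|^2-a\|u_x\|^2=-N,\qquad 2\|\nabla u_x\|^2=S+a\|u_x\|^2. \tag{6}$$
The second multiplier is justified by inserting a cutoff $\chi(x/L)$, since the resulting errors are bounded by tails of convergent integrals.

We have $\|\nabla u_x\|^2=\|\Delta u\|^2-R$ and $G(s)\le sg(s)$. Hence (6) yields
$$a\|u_x\|^2=S+2N+2R,\qquad 2S=2\int G(u)-N\le N. \tag{7}$$

**Lemma 4.1 (Bound on $N$).** *Every solution satisfies $(2-a)N\le6S+aR$.*

*Proof.* Let $q=\nabla\Delta u+a(u_x,0)$, so that (2) reads $\operatorname{div}q=-g$. Then
$$\int e^u|\nabla u|^2=-\int g\,\Delta u=-\int q\cdot\nabla\Delta u=-\|q\|^2+a\int q_1u_x .$$
Also $\int q\cdot\nabla u=N$ and $\int q_2\,\partial_2u=-R$. Therefore
$$\|q\|^2+\int e^u|\nabla u|^2=a(N+R). \tag{8}$$
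Since $e^{u/2}\nabla u=2\nabla(e^{u/2}-1)$, one more integration by parts gives the first identity:
$$0\le\|q-e^{u/2}\nabla u\|^2=a(N+R)-4\int g\,(e^{u/2}-1).$$
Combining it with (7) and Lemma A.1, we obtain
$$6S=6\int G(u)-3N\ \ge\ 2N-4\int g\,(e^{u/2}-1)\ \ge\ (2-a)N-aR.\qquad∎$$

**Lemma 4.2 (Passing to the limit).** *Let $u_j\in Y$ be nonzero solutions for parameters $(a_j,b)$, where $a_j\to a\in(0,2)$. Suppose that $S(u_j)$ and $R(u_j)$ are bounded above and that $n_Y(u_j)\le1$. Then there is a nonzero solution $u\in Y$ for $(a,b)$ with $n_Y(u)\le1$.*

*Proof.* By (7), solutions satisfy $V=\frac32S+N+R$. So $V(u_j)$ is bounded, by Lemma 4.1. By Lemma 2.1(1)–(3), translates of a subsequence converge weakly to some $u\ne0$. The equation and the index bound pass to the limit by Lemma 2.1(4). ∎

**Lemma 4.3 (Bound on $Q_u$).** *Every nonzero solution $u\in H_0$ satisfies*
$$Q_u(u)\le-(1-a/2)N<0 .$$
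*If moreover $1.02\le c\le1.24$ and $d_2\ge\pi/0.24$, then $n(u)\ge2$.*

*Proof.* Here $q$ reduces to the scalar $u'''+au'$, and $e^u=1-q'$. Thus
$$\int e^uq^2=\|q\|^2,\qquad \int e^uqu'=-\int q'g=\|g\|^2 .$$
With (8), this gives the second identity:
$$0\le\int e^u(q-u')^2=aN-2\|g\|^2 .$$
Since $g^2=4e^u\sinh^2(u/2)\ge u^2e^u$, equation (6) gives
$$Q_u(u)=\int u^2e^u-N\le\|g\|^2-N\le-(1-a/2)N .$$

For the second claim, let $\kappa=0.06$ and consider the transverse perturbations
$$\varphi_1=u\cos(\kappa x)\cos y,\qquad\varphi_2=u\sin(\kappa x)\cos y .$$
Expand the symbol $((\xi+\kappa)^2+b)^2-a(\xi+\kappa)^2$ and integrate it against the even function $|\hat u(\xi)|^2$. This gives
$$2Q_u(\varphi_1)+2Q_u(\varphi_2)=Q_u(u)+(6\kappa^2+2b)\|u_x\|^2+\big((\kappa^2+b)^2-a\kappa^2\big)\|u\|^2 .$$
As $b\le0.0576$, we have $\kappa^2+b\le0.0612\le c\kappa$, so the last term is nonpositive. Also $6\kappa^2+2b\le0.1368$, and $a\|u_x\|^2\le\frac52N$ by (7). The right side is therefore at most
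$$\frac Na\Big(0.342-a\big(1-\tfrac a2\big)\Big).$$
This is negative, because $a(1-a/2)>0.355$ for $1\le a\le1.24^2$.

Hence $Q_u(\varphi_i)<0$ for some $i$. Since $\cos y$ has mean zero, $\varphi_i$ is $Q_u$-orthogonal to $u$. These two functions span a plane on which $Q_u$ is negative definite. ∎

## 5. Stability analysis

Let $X=H\times L^2$, with both components even in $y$. For $U=(u,v)\in X$, the energy and momentum are
$$E(U)=V(u)+\tfrac12\|v\|^2,\qquad P(U)=-\int vu_x .$$
Equation (1) can be written as $u_{tt}+(\Delta^2+1)u=-G(u)$. Its linear part generates a unitary group on $X$, and $G:H\to L^2$ is smooth and Lipschitz on bounded sets. Standard semilinear theory [15] gives a local flow, which conserves $E$ and $P$. The flow is global by Lemma 2.1(1).

Fix $\nu\in(0,\sqrt2)$ and put $W=E-\nu P$. Define
$$m=\inf\{E(U):U\ne0,\ W(U)\le0\},$$
and let $\mathcal M_\nu$ be the set of minimizers. The use of the ratio $E/P$ follows [2]. The splitting argument below is of the type introduced by Brezis and Lieb [5], and the step from compactness to stability is due to Cazenave and Lions [6].

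**Lemma 5.1.** *The set $\mathcal M_\nu$ is nonempty and compact up to translation. It is orbitally stable: for each $\varepsilon>0$ there is $\delta>0$ such that solutions of (1) starting within $\delta$ of $\mathcal M_\nu$ in $X$ stay within $\varepsilon$ of it for all time.*

*Proof.* Taking $a=\nu^2$ in $S$, we have
$$W(U)=S(u)+\tfrac12\|v+\nu u_x\|^2 .$$
Thus $(u_*,-\nu\partial_xu_*)$ is admissible. By Lemma 2.1(2), there is $\delta_1>0$ such that $W(U)\ge\delta_1\|U\|_X^2$ whenever $\|u\|_\infty\le\delta_0$. Admissible states therefore have $\|u\|_\infty>\delta_0$, and $m>0$ by Lemma 2.1(1).

Suppose that $E(U_k)\to m$ and $\limsup W(U_k)\le0$. The sequence is bounded. Also $\|u_k\|_\infty\not\to0$, since otherwise $U_k\to0$. After translating a subsequence, we have $U_k\rightharpoonup U\ne0$. With $Z_k=U_k-U$, Lemma 2.1(4) gives
$$E(U_k)=E(U)+E(Z_k)+o(1),\qquad W(U_k)=W(U)+W(Z_k)+o(1).$$
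As $E(U)>0$, we have $E(Z_k)<m$ for large $k$, and so $W(Z_k)\ge0$. It follows that $W(U)\le0$, and hence $E(U)\ge m$. Therefore $E(Z_k)\to0$, which gives $U_k\to U\in\mathcal M_\nu$. This proves the first assertion.

If stability failed, there would be solutions with $\operatorname{dist}(U_k(0),\mathcal M_\nu)\to0$ and $\operatorname{dist}(U_k(t_k),\mathcal M_\nu)\ge\varepsilon$. By conservation of $E$ and $P$, the preceding paragraph applies to $U_k(t_k)$, a contradiction. ∎

**Lemma 5.2.** *Each $U\in\mathcal M_\nu$ has the form $(u,-cu_x)$, where $u$ is a nonzero solution of (2) with*
$$\tfrac56\nu\le c\le\nu,\qquad n(u)\le1 .$$
*If $n(u)=1$ and $w\in H$ solves $D\mathbb F(u)w=-2cu_{xx}$, then $\theta:=\int(u+2cw)u_{xx}\ge0$.*

*Proof.* By convexity, $E(\tau U)\le\tau E(U)$ for $0<\tau<1$. Hence $E'(U)\ne0$, and minimality forces $W(U)=0$. No direction decreases both $E$ and $W$ to first order, so $W'(U)=-\mu E'(U)$ for some $\mu\ge0$. Thus
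$$E'(U)=cP'(U),\qquad c=\frac{\nu}{1+\mu}\in(0,\nu].$$
The two components of this equation are $v=-cu_x$ and (2).

Now take $a=c^2$ in $S$. Since $E(U)=\nu P(U)$,
$$S(u)=E(U)-cP(U)=(\nu-c)\,c\,\|u_x\|^2 .$$
By (7), $5S(u)\le c^2\|u_x\|^2$. Therefore $c\ge\frac56\nu$.

The rest is the usual second variation argument [9]. A state with the same momentum as $U$ and less energy would have $W<0$. So $U$ minimizes $E$ at fixed $P$, and the Hessian of $E-cP$,
$$B(\varphi,\psi)=Q_u(\varphi)+\|\psi+c\varphi_x\|^2,$$
is nonnegative on the hyperplane $\ker P'(U)$. Taking $\psi=-c\varphi_x$ gives $n(u)\le1$.

Finally, let $Z=(w,-u_x-cw_x)$. Direct substitution shows that pairing with $Z$ in the bilinear form of $B$ gives the functional $P'(U)$, and that $P'(U)Z=-\theta$. If $\theta<0$, then $X=\ker P'(U)\oplus\mathbb RZ$ is a $B$-orthogonal splitting with $B\ge0$ on both parts. This would force $n(u)=0$. ∎

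## 6. Results

**Theorem 6.1.** *Problem (2) has a nonzero smooth solution $u\in H$, for which $D\mathbb F(u)$ has at most one negative eigenvalue, in each of the following cases:*

1. *every $c\in(0,\sqrt2)$ and almost every $d_2>0$;*
2. *every $d_2>0$ and almost every $c\in(0,\sqrt2)$.*

*If $c\in[1.02,1.24]$ and $d_2\ge\pi/0.24$, this solution depends on $x_2$.*

*Proof.* Take $Y=H$. Case (2) is Lemma 3.2 with $\beta=0$.

For case (1), fix $c$ and a compact interval $J\subset(0,\infty)$. For large $j$, the segments $t\mapsto(c^2-t/j,\ t)$, $t\in J$, lie in a common compact set $\mathcal K$. Their levels $\ell_j$ are nondecreasing with values in $[0,V(u_*)]$, so $\int_J\ell_j'\le V(u_*)$. By Fatou's lemma,
$$\liminf_{j\to\infty}\ell_j'(b)<\infty\qquad\text{for almost every }b\in J.$$
For such $b$, Lemma 3.2 gives a subsequence of solutions at $(c^2-b/j,\ b)$, with $S$ and $R$ bounded above and $n\le1$. Lemma 4.2 gives a solution at $(c^2,b)$.

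The last assertion follows from Lemma 4.3, since in that range every nonzero solution in $H_0$ has $n\ge2$. ∎

**Theorem 6.2.** *For $d_2=\pi/0.24$, equation (1) has a nonempty orbitally stable set of smooth traveling waves that is compact up to translation. Each wave in it has speed in $[1.03,1.24]$, depends on $x_2$, and has at most one negative eigenvalue.*

*Proof.* Apply Lemmas 5.1 and 5.2 with $\nu=1.24$, noting that $\frac56\nu>1.03$. Lemma 4.3 excludes profiles in $H_0$. ∎

**Theorem 6.3.** *For every $c\in(0,\sqrt2)$, the equation $u''''+c^2u''+e^u-1=0$ has a nonzero smooth solution in $H^2(\mathbb R)$ whose linearization on $L^2(\mathbb R)$ has exactly one negative eigenvalue. This function solves (2) for every $d_2>0$.*

*Proof.* Take $Y=H_0$, where $R=0$. Lemma 3.2 with $\beta=0$ gives solutions with $S\le V(u_*)$ at speeds tending to $c$. Lemma 4.2 gives a nonzero solution at speed $c$ with $n_{H_0}\le1$, and Lemma 4.3 gives $n_{H_0}\ge1$. ∎

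**Remark 6.4.** We have not shown that the pair $(1.2,\pi/0.24)$ avoids the exceptional sets in Theorem 6.1. By Lemma 4.2, it would suffice to bound $R$ along one sequence of the solutions from case (2) with speeds tending to $1.2$. The strict sign of $\theta$ and the stability of a single orbit at that pair still rest on the computation in [1].

## Appendix

**Lemma A.1.** *For all $s\in\mathbb R$, we have $6G(s)-5sg(s)+4g(s)(e^{s/2}-1)\ge0$.*

*Proof.* With $s=2t$, the left side is
$$p(t)=4e^{3t}+2e^{2t}-4e^t-2-2t-10te^{2t}.$$
We have $p(0)=p'(0)=0$. By the inequality of arithmetic and geometric means,
$$\big(e^{-2t}p'(t)\big)'=4\big(3e^t+e^{-t}+e^{-2t}-5\big)\ge0 .$$
So $p'(t)$ has the sign of $t$, and $p\ge0$. ∎

## References

[1] L. van der Aalst and M. Cadiot, Existence and orbital stability proofs of traveling wave solutions on an infinite strip for the suspension bridge equation, arXiv:2509.16693.

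[2] V. Benci and D. Fortunato, Existence of solitons in the nonlinear beam equation, arXiv:1102.5315.

[3] J. B. van den Berg, M. Breden, J.-P. Lessard and M. Murray, Continuation of homoclinic orbits in the suspension bridge equation: a computer-assisted proof, arXiv:1702.07412.

[4] J. Borthwick, X. Chang, L. Jeanjean and N. Soave, Bounded Palais–Smale sequences with Morse type information for some constrained functionals, arXiv:2210.12626.

[5] H. Brezis and E. H. Lieb, Minimum action solutions of some vector field equations, *Comm. Math. Phys.* 96 (1984).

[6] T. Cazenave and P.-L. Lions, Orbital stability of standing waves for some nonlinear Schrödinger equations, *Comm. Math. Phys.* 85 (1982).

[7] Y. Chen and P. J. McKenna, Traveling waves in a nonlinearly suspended beam: theoretical results and numerical observations, *J. Differential Equations* 136 (1997).

[8] G. Fang and N. Ghoussoub, Second-order information on Palais–Smale sequences in the mountain pass theorem, *Manuscripta Math.* 75 (1992).

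[9] M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry I, *J. Funct. Anal.* 74 (1987).

[10] H. Hofer, A geometric description of the neighbourhood of a critical point given by the mountain-pass theorem, *J. London Math. Soc.* 31 (1985).

[11] L. Jeanjean, On the existence of bounded Palais–Smale sequences and application to a Landesman–Lazer-type problem set on $\mathbb R^N$, *Proc. Roy. Soc. Edinburgh A* 129 (1999).

[12] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984).

[13] R. López-Soriano, A. Malchiodi and D. Ruiz, Conformal metrics with prescribed Gaussian and geodesic curvatures, arXiv:1806.11533.

[14] S. Santra and J. Wei, Homoclinic solutions for fourth order traveling wave equations, *SIAM J. Math. Anal.* 41 (2009).

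[15] I. Segal, Non-linear semi-groups, *Ann. of Math.* 78 (1963).

[16] D. Smets and J. B. van den Berg, Homoclinic solutions for Swift–Hohenberg and suspension bridge type equations, *J. Differential Equations* 184 (2002).

[17] M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, *Acta Math.* 160 (1988).
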